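# Pattern densities in dimer models: curved limit shapes, nodes, and vanishing of the white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier proved that, under a generic liquid Gibbs measure of a periodic bipartite dimer model, the density of a pattern fluctuates like a derivative of the Gaussian free field plus a white noise. We prove such a decomposition in bounded domains with curved limit shapes, assuming only a bound on the inverse Kasteleyn matrix at macroscopic distances. This covers lozenge tilings of hexagons, and of a class of polygons with arbitrarily many sides. In the whole plane we remove the genericity assumption. Finally, we compute the rank of the white noise carried by the edges, and prove Boutillier's conjecture that it vanishes only on the honeycomb lattice.

## 1. Introduction

### 1.1 The dimer model

Let $G$ be a connected, locally finite, $\mathbb Z^2$-periodic bipartite plane graph, with bounded faces, no multiple edges, and positive periodic weights. Fix a fundamental domain with equally many white and black vertices. We write $[w],[b]\in\mathbb Z^2$ for the cells containing the vertices $w,b$. The basis of $\mathbb Z^2$ is $\hat1,\hat2$, and $\langle x\rangle=1+|x|$. A dimer configuration is a perfect matching, and $\eta_e$ is the indicator that it contains the edge $e$.

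Let $K$ be a real periodic Kasteleyn operator. For $w,b$ in the cell $0$ and $k\in(\mathbb R/2\pi\mathbb Z)^2$, set
$$\hat K(k)_{wb}=\sum_xK(w,b+x)e^{\mathrm ik\cdot x},\qquad P=\det\hat K,\qquad K^{-1}(b+x,w+y)=\int e^{\mathrm ik\cdot(x-y)}\hat K(k)^{-1}_{bw}\frac{dk}{4\pi^2}.$$
For a kernel $R$ and distinct edges $e_i=w_ib_i$, put
$$\mathcal E_{K,R}(\eta_{e_1}\cdots\eta_{e_n})=\prod_iK(w_i,b_i)\,\det[R(b_i,w_{i'})].\tag{1}$$
With $R=K^{-1}$, this is the expectation under a translation invariant Gibbs measure $\mu$ [KOS]. The same formula gives the Boltzmann measure of a finite graph [K1].

By [KOS], a *liquid* measure is of one of two types.

- **Generic:** $P$ has two distinct zeros $\pm\theta$, at which $dP:\mathbb R^2\to\mathbb C$ is invertible.
- **Nodal:** $P$ has a single zero $\theta=-\theta$, and $P(\theta+k)=q(k)+O(|k|^3)$ for a real definite quadratic form $q$.

The *centred height function* $h$ is defined on faces, up to a constant. It increases by $\eta_e-\mathbb E\eta_e$ when $e$ is crossed with its white end on the left. Fix a face $F_0$. For $r=1,2$, let $j_r$ be the signed number of dimers crossing a fixed dual path from $F_0$ to $F_0+\hat r$, so that $j_r-\mathbb Ej_r=h(F_0+\hat r)-h(F_0)$.

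### 1.2 Scaling limits of pattern densities

An *observable* $f$ is a real multilinear polynomial in finitely many $\eta_e$, and $f_x$ is its translate by $x$. Patterns correspond to monomials. We study the fields
$$N^\varepsilon_f(\varphi)=\varepsilon\sum_x\varphi(\varepsilon x)(f_x-\mathbb Ef_x),\qquad h^\varepsilon(\psi)=\varepsilon^2\sum_x\psi(\varepsilon x)h(F_0+x).$$
Test functions are smooth with compact support, and those of $h^\varepsilon$ have integral zero. We pin $h$ to zero at $F_0+\lfloor\xi_*/\varepsilon\rfloor$, for a fixed point $\xi_*$ of the region considered.

Boutillier [B] showed that $N^\varepsilon_f$ tends to a derivative of a free field plus an independent white noise when $\mu$ is generic. He also treated gaseous measures, to which we add nothing. For nodal measures he announced, without proof, a white noise limit for single edges after a logarithmic renormalization. He conjectured that only the honeycomb lattice has edge densities without white noise.

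Much has since been learned about the height function in bounded domains. Following [K2, K3, K4], its fluctuations were identified for a class of polygons by Petrov [P], for general simply connected polygons with connected liquid region by Huang [H], and for periodic Aztec diamonds by Berggren and Nicoletti [BN]. Height fluctuations of interacting dimers are treated in [GMT, LL], and pattern fields of spanning trees in [KW]. Convergence of the height does not determine the limit of nonlinear observables. We know of no earlier limit theorem for general pattern fields over a curved limit shape or at a node, and of no proof of the conjecture.

### 1.3 Gaussian fields

As in [B], convergence of fields means joint convergence in law against finitely many test functions. A family $(W_f)$ is a *white noise of intensity* $\sigma_\xi$ if it is centred Gaussian with
$$\mathbb E\,W_f(\varphi)W_g(\psi)=\int\varphi(\xi)\psi(\xi)\,\sigma_\xi(f,g)\,d\xi .$$
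We write $\kappa$ for joint cumulants. A centred vector has a Gaussian limit if its covariances converge and its cumulants of order at least three tend to zero.

### 1.4 Statement of the results and outline of the paper

Lemma 2 attaches to every liquid measure a null vector $u$ of $K$ on black vertices, a null vector $v$ on white vertices, and a real-linear map $z:\mathbb R^2\to\mathbb C$. Define
$$M_f(w,b)=\frac{\partial\mathcal E_{K,R}(f)}{\partial R(b,w)}\Big|_{R=K^{-1}},\qquad c(f)=vM_fu,\qquad m(f)=\bar vM_fu .$$
We call $f$ *neutral* if $c(f)=m(f)=0$. By Lemma 2, there is a unique $a(f)\in\mathbb R^2$ with $c(f)=c(a(f)\cdot j)$. Set
$$\Delta f=\sum_{|y|=1}(f_y-f),\qquad Tf=f+\frac{\Delta f}{4\sin^2\theta_1+4\sin^2\theta_2}$$
in the generic case, and $Tf=f$ in the nodal case. Finally, let
$$f^\circ=T(f-a(f)\cdot j),\qquad \sigma(f,g)=\sum_x\operatorname{Cov}_\mu(f^\circ,g^\circ_x).\tag{2}$$
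We will see that the series converges absolutely, provided $m(f)=m(g)=0$ in the nodal case.

Let $U\subset\mathbb R^2$ be open and connected. Let $G_\varepsilon$ be finite weighted subgraphs of $G$, each having a dimer configuration and carrying its Boltzmann measure. Suppose that $\varepsilon G_\varepsilon$ coincides with $\varepsilon G$ on each compact subset of $U$ for small $\varepsilon$. We assume that the Kasteleyn matrix $K_\varepsilon$, after rescaling its rows and columns, is real and satisfies the following two conditions.

**(H1)** Locally uniformly in $U$, $K_\varepsilon(w,b)=K_\xi(w,b)+O(\varepsilon)$ with $\xi=\varepsilon[w]$. Here $(K_\xi)_{\xi\in U}$ is a smooth family of generic liquid periodic operators, whose zero $\theta(\xi)$ is locally a gradient.

**(H2)** $K_\varepsilon^{-1}(b,w)=O(\varepsilon)$ when $(\varepsilon[b],\varepsilon[w])$ stays in a compact subset of $U^2$ disjoint from the diagonal.

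For a limit shape, the gradient condition is the imaginary part of the complex Burgers equation. Write $a_\xi,\sigma_\xi$ for the quantities attached to $K_\xi$.

**Theorem 1.** *Under (H1) and (H2), the fields*
$$\varphi\mapsto N^\varepsilon_f(\varphi)+h^\varepsilon\big(\operatorname{div}(\varphi\,a_\xi(f))\big),\qquad\varphi\in C_c^\infty(U),$$
*converge, jointly in $f$, to a white noise $(W_f)$ of intensity $\sigma_\xi$. If $h^\varepsilon$ converges to a field $\mathsf h$, Gaussian or not, then jointly with this convergence*
$$N^\varepsilon_f\longrightarrow a_\xi(f)\cdot\nabla\mathsf h+W_f ,$$
*and $W$ is independent of $\mathsf h$.*

All the hypotheses hold for Petrov's polygons (Corollary 10).

**Theorem 2.** *Let $\mu$ be any liquid Gibbs measure, and let $\mathsf h$ be the Gaussian free field with covariance $-\frac1{2\pi^2}\log|z(\xi-\xi')|$.*

*(a) Let $f$ range over all observables if $\mu$ is generic, and over those with $m(f)=0$ if $\mu$ is nodal. Then jointly $h^\varepsilon\to\mathsf h$ and $N^\varepsilon_f\to a(f)\cdot\nabla\mathsf h+W_f$, where $W$ has intensity $\sigma$ and is independent of $\mathsf h$.*

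*(b) If $\mu$ is nodal, then jointly over all observables*
$$\frac{N^\varepsilon_f}{\sqrt{\log(1/\varepsilon)}}\longrightarrow\frac{\operatorname{Re}m(f)\,W'+\operatorname{Im}m(f)\,W''}{\sqrt\pi},$$
*where $W',W''$ are independent standard white noises.*

The generic case of (a), without the height function, is the theorem of [B]. The normalization in (b) is the square root of the one announced in the arXiv version of [B].

Call $f$ *noiseless* if (a) applies to it and $\sigma(f,f)=0$. A face is *flippable* if every second edge of its boundary is occupied. The *flip* exchanges these edges with the other boundary edges.

**Theorem 3.** *Let $\mu$ be liquid, and suppose every edge has positive probability.*

*(a) If, with positive probability, flipping some face changes $\sum_xf_x$, then $f$ is not noiseless.*

*(b) A combination $\sum t_e\eta_e$ over the edges of a fundamental domain is noiseless if and only if the alternating sum of $t$ around every face of $G/\mathbb Z^2$ is zero. For generic $\mu$, the rank of $(\sigma(\eta_e,\eta_{e'}))$ is the number of faces of $G/\mathbb Z^2$ minus one.*

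*(c) Suppose all degrees are at least three. Then all edges are noiseless if and only if $G$ is the honeycomb lattice with two vertices per cell.*

Part (c) is Boutillier's conjecture. Its hypotheses exclude disguised honeycomb lattices, obtained by adding unused edges or by subdividing edges.

Section 2 studies inverse Kasteleyn operators. Sections 3, 4 and 5 prove the three theorems, and Section 6 gives examples.

Several tools are borrowed. The gauge adapted to a limit shape appears in [K4]. A mere bound on $K^{-1}$ serves as a hypothesis for height fluctuations in [CLR]. Grassmann expansions, and the splitting of a dimer observable into gradient, oscillating and faster-decaying parts, are used in [GMT]. Lemma 5 is Hepp's sector argument.

## 2. The liquid phase of the dimer model

### 2.1 Asymptotics of $K^{-1}$

The material of this subsection is essentially known [KOS, B]. We prove it in a form that treats both types of liquid measure at once.

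**Lemma 1.** *In the nodal case, $\hat K(\theta)$ has corank two.*

*Proof.* The corank is at most two, since $q\ne0$. Suppose it is one, and let $u,v$ be real right and left null vectors. The adjugate of $\hat K(\theta)$ is then a nonzero multiple of $u\otimes v$.

Suppose that $v(w)u(b)\neq0$ for some edge $e=wb$ of $G/\mathbb Z^2$. Adding $t$ to its entry $K_e$ changes $P$ into $P+tQ$, with $Q(\theta)$ real and nonzero. Take $t$ small, with $tQ(\theta)$ of the same sign as $q$. Then $P+tQ$ has no zero, and
$$\frac{Q}{P+tQ}(\theta+k)=\frac{Q(\theta)(1+O(|k|))}{q(k)+tQ(\theta)} .$$
The new probability of $e$ is $(K_e+t)\int Q/(P+tQ)\,\frac{dk}{4\pi^2}$. This is of order $\log(1/|t|)$, which is absurd.

So the edges meeting $\operatorname{supp}u$ and those meeting $\operatorname{supp}v$ form vertex-disjoint subgraphs $G_u,G_v$ of the torus. Suppose some $k\ne0$ is orthogonal to the homology classes of all cycles of $G_u$. Then $k\cdot([b]-[w])=\phi(b)-\phi(w)$ on the edges of $G_u$, for a periodic function $\phi$. Hence $e^{-\mathrm it\phi}u$ is a null vector of $\hat K(\theta+tk)$ for all real $t$. This is impossible, because $\theta$ is an isolated zero.

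Thus the cycles of $G_u$ span the real homology of the torus, and likewise those of $G_v$. Two of these cycles have nonzero intersection number, contradicting disjointness. ∎

**Lemma 2.** *Let $\mu$ be liquid. There are complex functions $u,v$ with*
$$Ku=0,\quad vK=0,\quad u(b+x)=e^{\mathrm i\theta\cdot x}u(b),\quad v(w+x)=e^{-\mathrm i\theta\cdot x}v(w),$$
*and a real-linear map $z$ with $|\det z|=1$, such that for $[b]\neq[w]$*
$$K^{-1}(b,w)=2\operatorname{Re}\frac{u(b)v(w)}{2\pi\mathrm i\,z([b]-[w])}+O\big(|[b]-[w]|^{-2}\big).\tag{3}$$
*Moreover $c(j_r)=\pm z(\hat r)$, with a sign independent of $r$, and $m(j_r)=0$ in the nodal case. In a smooth generic family, $u,v,z$ can locally be chosen smoothly, and (3) is locally uniform.*

*Proof.* Call a function a *symbol of order $s$* if it is smooth away from the zeros of $P$, and its derivatives of order $n$ are $O(|k|^{s-n})$ at distance $|k|$ from them. For $s\in\{0,-1\}$, a dyadic partition of unity and integration by parts show that its Fourier coefficients are $O(\langle x\rangle^{-2-s})$.

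In the generic case, take right and left null vectors $u,v$ of $\hat K(\theta)$, and put $\ell(k)=v\,(k\cdot\nabla\hat K(\theta))\,u$. This is a nonzero multiple of $dP(k)$. Up to symbols of order $0$,
$$\hat K(\theta+k)^{-1}=\frac{u\otimes v}{\ell(k)},\qquad \hat K(-\theta+k)^{-1}=-\frac{\bar u\otimes\bar v}{\overline{\ell(k)}}.\tag{4}$$

In the nodal case, restrict $k\cdot\nabla\hat K(\theta)$ to the left and right kernels. By Lemma 1 this gives $\mathrm i(k_1A_1+k_2A_2)$, with real $2\times2$ matrices $A_r$. By the Schur complement formula, its determinant is a nonzero multiple of $q(k)$. Hence $\det(A_2-\lambda A_1)$ has a nonreal root $\lambda$.

Choose $u,v$ with $A_2u=\lambda A_1u$ and $vA_2=\lambda vA_1$. Since $\lambda\ne\bar\lambda$, we get $\bar vA_ru=0$. With $\ell$ defined as before, the restricted matrix is therefore $\operatorname{diag}(\ell(k),-\overline{\ell(k)})$ in the bases $(v,\bar v)$ and $(u,\bar u)$. By the Schur complement formula again, $\hat K(\theta+k)^{-1}$ is the sum of the two expressions in (4), up to a symbol of order $0$.

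In both cases $\ell:\mathbb R^2\to\mathbb C$ is invertible. The inverse Fourier transform of $1/\ell$ is the Cauchy kernel $1/(2\pi\mathrm iz(x))$, where $z(x)=\pm\mathrm i\,\ell(-x_2,x_1)$ and the sign is that of $\det\ell$. This gives (3). Rescaling $u$ makes $|\det z|=1$.

The flow $v(w)K(w,b)u(b)$ is periodic and divergence free. Its homology class on the torus is $-\mathrm i\nabla\ell$. Since $c(j_r)$ is its flux through a closed curve of class $\hat r$, we get $c(j_r)=\pm z(\hat r)$. In the nodal case, the flow $\bar v(w)K(w,b)u(b)$ is also periodic. Its class is $(\bar vA_1u,\bar vA_2u)=0$, so $m(j_r)=0$. ∎

Translation acts by $c(f_x)=c(f)$ and $m(f_x)=e^{2\mathrm i\theta\cdot x}m(f)$. In the generic case this gives $c(Tf)=c(f)$ and $m(Tf)=0$, so $f^\circ$ is neutral. There $a(f)$ and $f^\circ$ do not depend on the choice of $u,v$ or on the sign of $\theta$, so they vary smoothly in smooth families. In the nodal case, $f^\circ$ is neutral exactly when $m(f)=0$.

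### 2.2 The inverse Kasteleyn matrix of a domain

Put $R=K_\varepsilon^{-1}$. All estimates are uniform for rescaled positions in compact subsets of $U$.

**Lemma 3.** *Under (H1) and (H2), $|R(b,w)|\le C\langle[b]-[w]\rangle^{-1}$. If $b,w$ are at bounded distance from the cell $x$, and $\xi=\varepsilon x$, then $R(b,w)=K_\xi^{-1}(b,w)+O(\varepsilon\log\frac1\varepsilon)$.*

*Proof.* By (H2) and compactness, it suffices to work in a small disc, on which $\theta=\nabla\Theta$. We view kernels as block matrices indexed by cells.

*An approximate inverse.* Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $0$. Put $\chi_{\pm1}(k)=\chi(k\mp\theta(\xi))$ and $\chi_0=1-\chi_1-\chi_{-1}$. For $\tau\in\{-1,0,1\}$, let
$$A_\tau(\xi,x)=\int e^{\mathrm ik\cdot x}(\chi_\tau\hat K_\xi^{-1})(\tau\theta(\xi)+k)\frac{dk}{4\pi^2}.$$
The function $P_\xi(\pm\theta(\xi)+k)$ vanishes at $k=0$ for every $\xi$. So the function being transformed and its $\xi$-derivatives are symbols of order $-1$, and $|A_\tau|+|\nabla_\xi A_\tau|\le C/\langle x\rangle$. Define
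$$R_0(x,y)=\sum_\tau e^{\mathrm i\tau(\Theta(\varepsilon x)-\Theta(\varepsilon y))/\varepsilon}A_\tau(\varepsilon x,x-y).$$
Let
$$\vartheta=\frac{\Theta(\varepsilon x)-\Theta(\varepsilon y)}{\varepsilon}-\theta(\varepsilon x)\cdot(x-y)=O(\varepsilon|x-y|^2).$$
Taylor expansion and (H1) give
$$(K_\varepsilon R_0)(x,y)=\sum_\tau e^{\mathrm i\tau\vartheta}\check\chi_\tau(x-y)\,I+O\big(\varepsilon/\langle x-y\rangle\big).$$
The Fourier coefficients $\check\chi_\tau$ decay rapidly and add up to $\delta_0$. Hence $K_\varepsilon R_0=I+E$, with $|E(x,y)|\le C\varepsilon/\langle x-y\rangle$. Also $R_0=K_\xi^{-1}+O(\varepsilon)$ at bounded distance.

*Exact local inverses.* Let $\Lambda$ be the set of cells in a concentric disc of radius $\rho/\varepsilon$. Then
$$\varepsilon\sum_{x'\in\Lambda}\frac1{\langle x-x'\rangle\langle x'-y\rangle}\le C\min\Big(\frac{\rho}{\langle x-y\rangle},\ \varepsilon\log\frac1\varepsilon\Big).$$
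For small fixed $\rho$, the Neumann series of $E$ restricted to $\Lambda$ therefore converges. The kernel $R'=R_0(I+E)^{-1}$ satisfies
$$K_\varepsilon R'=I\ \text{ on }\Lambda,\qquad |R'|\le C/\langle x-y\rangle,\qquad R'-R_0=O(\varepsilon\log\tfrac1\varepsilon).$$
The same construction for the transpose gives $R''$, with $R''K_\varepsilon=I$ on $\Lambda$ and $|R''|\le C/\langle x-y\rangle$.

*Comparison.* Let $b,w$ lie in the disc of half the radius, and put $\phi=(R-R')(\cdot,w)$. Then $K_\varepsilon\phi=0$ on $\Lambda$. So $K_\varepsilon(1_\Lambda\phi)$ is supported on $O(1/\varepsilon)$ vertices near $\partial\Lambda$, where it is $O(\varepsilon)$ by (H2). Therefore
$$\phi(b)=\big(R''K_\varepsilon(1_\Lambda\phi)\big)(b)=O(\varepsilon).$$
Both claims follow. ∎

From now on, $M_{f_x}$ is computed with the operator of the measure under study and its inverse $R$. Observables range over bounded subsets of a finite-dimensional space.

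**Lemma 4.** *Let $f$ be neutral for $K_\xi$, where $\xi=\varepsilon x$. With $d=\langle x-[w]\rangle$ and $d'=\langle x-[b]\rangle$,*
$$|(RM_{f_x}R)(b,w)|\le \frac{C}{dd'}\big(d^{-1/2}+d'^{-1/2}\big).$$

*Proof.* We claim that, for $b'$ at bounded distance from $x$,
$$R(b',w)=\operatorname{Re}(\alpha u(b'))+O(d^{-3/2}),\qquad|\alpha|\le C/d,\tag{5}$$
where $\alpha$ does not depend on $b'$.

We may assume that $d$ is large. Let $\chi$ be a cutoff supported within distance $\sqrt d$ of $x$, equal to $1$ within distance $\sqrt d/2$, and with gradient $O(d^{-1/2})$. Near its support, $\phi=R(\cdot,w)$ is $O(1/d)$ and $K_\varepsilon\phi=0$. Thus
$$K_\xi(\chi\phi)=\chi(K_\xi-K_\varepsilon)\phi+[K_\xi,\chi]\phi .$$
Since $\varepsilon\le C/d$, this function is $O(\langle x-y\rangle/d^2)$ in the cell $y$. It vanishes for $|x-y|>2\sqrt d$.

Apply $K_\xi^{-1}$ and use (3), replacing $z([b']-y)$ by $z(x-y)$ and putting the cells at bounded distance from $x$ into the error. The main terms give $\operatorname{Re}(\alpha u(b'))$, with $|\alpha|\le C\sum_yd^{-2}\le C/d$. The errors add up to at most $C\sum_y\langle x-y\rangle^{-1}d^{-2}\le Cd^{-3/2}$. This proves (5).

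Similarly, $R(b,w')=\operatorname{Re}(\beta v(w'))+O(d'^{-3/2})$ for $w'$ near $x$, with $|\beta|\le C/d'$.

By Lemma 3, $M_{f_x}$ differs by $O(\varepsilon\log\frac1\varepsilon)=O(d^{-1/2})$ from the matrix computed with $K_\xi$. That matrix is real, so by neutrality it pairs each of $v,\bar v$ with each of $u,\bar u$ to zero. The product of the main terms therefore vanishes, and the other products obey the stated bound. ∎

In the whole plane we take $U=\mathbb R^2$ and $K_\varepsilon=K_\xi=K$. The conclusions of Lemmas 3 and 4 then follow directly from (3), in the nodal case too. All estimates of the next section hold in both settings.

## 3. Pattern densities in a domain

### 3.1 Notations

Let $\Phi$ be a smooth compactly supported map from $U$ to a finite-dimensional space of observables. Set
$$N(\Phi)=\varepsilon\sum_x\big(\Phi(\varepsilon x)_x-\mathbb E\,\Phi(\varepsilon x)_x\big),$$
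so that $N^\varepsilon_f(\varphi)=N(\varphi f)$. We call $\Phi$ neutral if each $\Phi(\xi)$ is neutral for $K_\xi$.

### 3.2 Asymptotics of correlations

**Lemma 5.** *Consider a connected loopless multigraph on $\{1,\dots,p\}$ with even degrees. Give each line $l=ii'$ an exponent $s_l\ge1$. If $\Lambda\subset\mathbb Z^2$ has diameter $O(1/\varepsilon)$, then*
$$\sum_{x\in\Lambda^p}\prod_l\langle x_i-x_{i'}\rangle^{-s_l}=O\big(\varepsilon^{-\nu}\log^p\tfrac1\varepsilon\big),\qquad\nu=\max\Big(2,\ p-1,\ 2p-\sum_ls_l\Big).$$

*Proof.* Classify configurations by a Euclidean minimal spanning tree and by the dyadic sizes $1\le\rho_1\le\dots\le\rho_{p-1}$ of its edges. There are $O(\log^p\frac1\varepsilon)$ classes. Put $\rho_0=1$ and $\rho_p=C/\varepsilon$.

Deleting the tree edges $i,\dots,p-1$ leaves $n_i=p-i+1$ clusters. Points $x,x'$ in different clusters satisfy $\langle x-x'\rangle\ge\rho_i$. Let $S_i$ be the total exponent of the lines joining different clusters. A class contains $O(\prod_{i=1}^p\rho_i^2)$ configurations, so it contributes at most
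$$C\prod_{i=1}^p(\rho_i/\rho_{i-1})^{2n_i-S_i}.$$
The exponent equals $2p-\sum s_l$ when $n_i=p$, and $2$ when $n_i=1$. Otherwise, at least two lines leave each cluster, by parity and connectedness. Then $S_i\ge n_i$, and the exponent is at most $p-1$. ∎

**Lemma 6.** *We have*
$$\operatorname{Cov}(f_x,g_y)=-\operatorname{tr}(M_{f_x}RM_{g_y}R)+O(\langle x-y\rangle^{-4}).\tag{6}$$
*For $n\ge3$, with $M_i$ the matrix of $\Phi_i(\varepsilon x_i)_{x_i}$,*
$$\kappa\big(N(\Phi_1),\dots,N(\Phi_n)\big)=(-1)^{n-1}\varepsilon^n\sum_{x_1,\dots,x_n}\sum_\gamma\operatorname{tr}\big(M_1RM_{\gamma(1)}R\cdots M_{\gamma^{n-1}(1)}R\big)+o(1),\tag{7}$$
*where $\gamma$ runs over the $n$-cycles.*

*Proof.* Introduce Grassmann variables $\zeta_b,\bar\zeta_w$, with the Gaussian functional that sends $\prod_i\zeta_{b_i}\bar\zeta_{w_i}$ to $\det[R(b_i,w_{i'})]$. Let $\iota$ be the linear map that replaces each $\eta_{wb}$ in a multilinear polynomial by $K_\varepsilon(w,b)\zeta_b\bar\zeta_w$. By (1), $\mathbb Ef$ is the Gaussian expectation of $\iota f$.

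Given observables $f^1,\dots,f^n$, define even elements $V_I$ recursively by
$$\iota\Big(\prod_{i\in J}f^i\Big)=\sum_{\pi\text{ partition of }J}\ \prod_{I\in\pi}V_I ,\qquad J\subset\{1,\dots,n\}.$$
The product on the left is first reduced using $\eta_e^2=\eta_e$. The map $\iota$ is multiplicative on observables that involve disjoint sets of edges. Hence $V_I=0$ whenever $I$ splits into two groups involving disjoint sets of edges. The moment–cumulant relation gives
$$\kappa(f^1,\dots,f^n)=\sum_{\pi}\kappa_R(V_I:I\in\pi),$$
where $\kappa_R$ is the cumulant of the Gaussian functional.

By Wick's rule, each term is a sum over connected contraction diagrams on $p=|\pi|$ vertices. Each vertex is a cluster of bounded diameter. Contractions inside a vertex are bounded, and the other lines are bounded by Lemma 3. Every monomial has as many $\zeta$ as $\bar\zeta$, so every vertex has as many incoming as outgoing lines.

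Consider the diagrams with $p=n$ and exactly $n$ lines between distinct vertices. They are directed cycles. Summing over the internal contractions of a vertex with two free legs gives the derivative of (1) with respect to $R$. These diagrams therefore give the traces in (6) and (7), with the usual sign of a fermionic cycle.

For $n=2$ and distant points, every other diagram has at least four lines. This proves (6). For $n\ge3$, every other diagram has $p<n$ or at least $n+1$ lines. Lemma 5 applies with $\nu\le n-1$, so the contribution of such a diagram is $O(\varepsilon\log^n\frac1\varepsilon)$. ∎

In particular $\operatorname{Cov}(f_x,g_y)=O(\langle x-y\rangle^{-2})$. Summing over a region, or along a path made of boundedly many straight segments, gives
$$\operatorname{Var}N(\Phi)\le C\|\Phi\|_\infty^2\log\tfrac1\varepsilon,\qquad\operatorname{Var}\big(h(F_0+x)-h(F_0+y)\big)\le C\langle x-y\rangle.\tag{8}$$

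### 3.3 Convergence of the second moment

We will use the following remark twice. If $D_1,D_2\in\ell^1(\mathbb Z^2)$ satisfy
$$D_2(x+\hat1)-D_2(x)=D_1(x+\hat2)-D_1(x),\tag{9}$$
then $\sum D_1=\sum D_2=0$. Indeed, summing over $x_2$ shows that all column sums of $D_2$ are equal, hence zero. The same holds for the row sums of $D_1$.

**Proposition 7.** *If $\Phi$ is neutral, then for every $\Psi$*
$$\operatorname{Cov}(N(\Phi),N(\Psi))\to\int_U\sum_x\operatorname{Cov}_{\mu_\xi}\big(\Phi(\xi),\Psi(\xi)_x\big)\,d\xi ,$$
*where $\mu_\xi$ is the Gibbs measure of $K_\xi$. The series converges absolutely, and the limit is zero when $\Psi=\psi j_r$.*

*Proof.* By (6) and Lemma 4, covariances at displacement $x$ are $O(\langle x\rangle^{-5/2})$. This holds uniformly in $\varepsilon$, and also under $\mu_\xi$. At fixed displacement, Lemma 3 and (1) allow us to replace the covariance by its value under $\mu_\xi$, which is continuous in $\xi$. Dominated convergence gives the limit.

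The functions $D_r(x)=\operatorname{Cov}_{\mu_\xi}(\Phi(\xi),(j_r)_x)$ are summable. They satisfy (9), because the $j_r$ are height increments. So their sums vanish. ∎

### 3.4 Convergence of higher moments

**Proposition 8.** *Let $n\ge3$, and take the $\Phi_i$ from a fixed finite set. Then*
$$\limsup_{\varepsilon\to0}|\kappa(N(\Phi_1),\dots,N(\Phi_n))|\le C^nn!\,,$$
*with $C$ independent of $n$. If some $\Phi_i$ is neutral, the cumulant tends to zero.*

*Proof.* Let $B(x,y)=\varepsilon/\langle x-y\rangle$ on a box of side $O(1/\varepsilon)$. Each cycle in (7) contributes at most $C^n\operatorname{tr}B^n$. The row sums of $B$ are bounded, and
$$B^2(x,y)\le C\varepsilon^2\log\frac{C}{\varepsilon\langle x-y\rangle},\qquad B^3(x,y)\le C\varepsilon^2 .$$
Thus $\operatorname{tr}B^n\le C^n$, which gives the first claim.

If $\Phi_i$ is neutral, Lemma 4 raises the exponent of one of the two lines at $i$ to $3/2$. Lemma 5 then applies with $\nu=n-\frac12$, so each cycle contributes $O(\varepsilon^{1/2}\log^n\frac1\varepsilon)$. ∎

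### 3.5 Proof of Theorem 1

Summation by parts gives $N(\Delta\Phi)=O(\varepsilon)$ deterministically. With $f^\circ$ computed at each point $\xi$, definition (2) therefore yields
$$N^\varepsilon_f(\varphi)=N(\varphi\,a_\xi(f)\cdot j)+N(\varphi f^\circ)+O(\varepsilon).\tag{10}$$
Another summation by parts, together with (8), gives
$$N(\psi j_r)=-h^\varepsilon(\partial_r\psi)+O(\varepsilon^{1/2})\quad\text{in }L^2.\tag{11}$$
The map $\varphi f^\circ$ is neutral. By Propositions 7 and 8, the variables $N(\varphi f^\circ)$ converge jointly to $W_f(\varphi)$. This proves the first assertion.

Now suppose that $h^\varepsilon$ converges. Since $U$ is connected, every test function of integral zero is the divergence of a smooth vector field with compact support in $U$. By (11), it remains to prove asymptotic independence between a vector $Y^\varepsilon$ of variables $N(\varphi f^\circ)$ and a vector $Z^\varepsilon$ of variables $N(\psi j_r)$.

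The variances of $Z^\varepsilon$ are bounded. Otherwise, along a subsequence, some component divided by its diverging standard deviation would tend to a standard Gaussian, by Proposition 8. This would contradict tightness.

Hence all moments of $(Y^\varepsilon,Z^\varepsilon)$ are bounded, and cumulants pass to any subsequential limit $(Y,Z)$. The limiting cumulants are at most $C^nn!$, so the moment generating function is finite near the origin and is determined by them. All mixed cumulants vanish, by Propositions 7 and 8. So this function factorizes, and $Y$ and $Z$ are independent. ∎

## 4. The whole plane and the nodal case

We prove Theorem 2.

### 4.1 Convergence of the second moment

Inserting (3) into (6) gives, for $x\ne0$,
$$\operatorname{Cov}(f,g_x)=\frac1{2\pi^2}\operatorname{Re}\left[\frac{m(f)\overline{m(g_x)}}{|z(x)|^2}-\frac{c(f)c(g)}{z(x)^2}\right]+O(|x|^{-3}).\tag{12}$$

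Let $\Gamma=-\frac1{2\pi^2}\log|z|$, with $\Gamma(0)=0$, and put
$$\Gamma_{rs}(x)=\Gamma(x+\hat s-\hat r)-\Gamma(x+\hat s)-\Gamma(x-\hat r)+\Gamma(x).$$
We have $m(Tj_r)=0$ and $c(Tj_r)=\pm z(\hat r)$. So (12) shows that
$$D_s(x)=\operatorname{Cov}(Tj_r,(Tj_s)_x)-\Gamma_{rs}(x)=O(\langle x\rangle^{-3}).$$
For fixed $r$, the pair $D_1,D_2$ satisfies (9). Each $D_s$ therefore has sum zero and does not contribute to the limit. Since $N(\varphi Tj_r)=N(\varphi j_r)+O(\varepsilon)$, summing $\Gamma_{rs}$ by parts yields
$$\operatorname{Cov}(N(\varphi j_r),N(\psi j_s))\to\iint\partial_r\varphi(\xi)\,\Gamma(\xi-\xi')\,\partial_s\psi(\xi')\,d\xi\,d\xi'.$$
Together with (10), (11) and Proposition 7, this gives all the covariances in (a).

In the nodal case $m(g_x)=m(g)$. Write
$$\operatorname{Cov}(N^\varepsilon_f(\varphi),N^\varepsilon_g(\psi))=\sum_{|z(x)|\le C/\varepsilon}\operatorname{Cov}(f,g_x)\Big(\int\varphi\psi+O(\varepsilon\langle x\rangle)\Big).$$
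Compare sums with integrals, using $|\det z|=1$. Over this range, with $x\neq0$, the sum of $|z(x)|^{-2}$ is $2\pi\log\frac1\varepsilon+O(1)$, and the sum of $z(x)^{-2}$ is $O(1)$. Hence
$$\operatorname{Cov}(N^\varepsilon_f(\varphi),N^\varepsilon_g(\psi))=\frac{\log(1/\varepsilon)}\pi\operatorname{Re}\big(m(f)\overline{m(g)}\big)\int\varphi\psi+O(1).\tag{13}$$

### 4.2 Convergence of higher moments

By Proposition 8, cumulants of order at least three are bounded before normalization. With (13), this proves (b).

For (a), replacing $f$ by $Tf$ reduces us to observables $f^1,\dots,f^n$ with $m(f^i)=0$. In (7), discard the terms in which two points coincide. They contribute $o(1)$, by Lemma 5 applied after merging the two vertices.

Next, replace each line by the main term of (3), with argument $x_i-x_{\gamma(i)}$. Each error has a line of exponent $2$, so it is again $o(1)$. Since $m(f^i)=0$, the remaining trace is the product of the test functions times
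$$2\operatorname{Re}\prod_{i=1}^n\frac{c(f^i)}{2\pi\mathrm i\,(z_i-z_{\gamma(i)})},\qquad z_i=z(x_i).$$
Its sum over $n$-cycles is zero for $n\ge3$, as in [K3, B]. Indeed, inserting $n$ between consecutive points $i,i'$ of an $(n-1)$-cycle multiplies $\prod(z_i-z_{\gamma(i)})^{-1}$ by
$$\frac1{z_i-z_n}-\frac1{z_{i'}-z_n},$$
and these factors telescope around the cycle. So all higher cumulants tend to zero, which proves (a). ∎

## 5. The amplitude of the white noise

Assume the hypotheses of Theorem 3, and write $p_e=\mathbb E\eta_e$. Every edge meets another edge, so $0<p_e<1$. No edge has the same face on both sides, since this would force $\eta_e=p_e$.

**Lemma 9.** *Every face $F$ is flippable with positive probability.*

*Proof.* Pin $h(F)=0$, and let $d$ denote the dual graph distance to $F$. We first show that $h=o(d)$ almost surely.

For $\delta'>0$, cover the ball of radius $2^n$ by a bounded number of balls of radius $\delta'2^n$. By (8) and Chebyshev's inequality, $|h|\le\delta'2^n$ at all their centres, except with probability $O(2^{-n})$. Since $h$ is $1$-Lipschitz, the claim follows from the Borel–Cantelli lemma.

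Let $\delta=\min_e\min(p_e,1-p_e)$, and set
$$h_1=h+\lfloor1-\delta d-h\rfloor,\qquad h_2=\max(h,h_1).$$
The increment of $h_1$ across $e$ lies in $-p_e+\mathbb Z$, and it differs by less than $1$ from a number in $[-\delta,\delta]$. It therefore belongs to $\{-p_e,1-p_e\}$. The same then holds for $h_2$. As the $p_e$ sum to $1$ at each vertex, $h_2$ is the centred height function of a dimer configuration. Since $h=o(d)$, this configuration differs from the original one at finitely many edges.

We have $h_2(F)=1$, and $h_2<1$ on the neighbours of $F$. The crossing orientation alternates around $F$, so this says that every second boundary edge is occupied.

Thus, almost surely, a finite modification makes $F$ flippable. The Gibbs property gives the conclusion. ∎

In particular, the boundary of every face is a simple cycle.

*Proof of Theorem 3.* Put $g=f-a(f)\cdot j$. By (10), Proposition 7 and (13), $f$ is noiseless if and only if $\operatorname{Var}N^\varepsilon_g(\varphi)\to0$ for all $\varphi$.

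(a) Let $D_x$ be the change in $\sum_yf_y$ caused by flipping $F+x$, with $D_x=0$ if that face is not flippable. We assume $\mathbb ED_0^2>0$. A flip changes $h$ at one face only, so it preserves $\sum_y(j_r)_y$. Hence $D_x$ is also the change in $\sum_yg_y$.

Choose $L$ so large that the faces $F+x$, $x\in L\mathbb Z^2$, have disjoint boundaries, and that no translate of $g$ involves two of them. Keep the finitely many faces that affect $N^\varepsilon_g(\varphi)$, and condition on all edges outside their boundaries.

The states of these boundaries are conditionally independent. A flippable face has two states, with fixed probabilities $\beta,1-\beta\in(0,1)$. The state of any other face is forced. The variance is at least the expected conditional variance, so
$$\operatorname{Var}N^\varepsilon_g(\varphi)\ge\beta(1-\beta)\,\varepsilon^2\sum_x\mathbb E\big(\varphi(\varepsilon x)D_x+O(\varepsilon)\big)^2\longrightarrow\frac{\beta(1-\beta)}{L^2}\,\mathbb ED_0^2\int\varphi^2 .$$
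The limit is positive for $\varphi\ne0$.

(b) Orient the edges from white to black, and view $t$ as a $1$-cochain on the torus. Its alternating sums are the values of $dt$. Flipping $F$ changes $\sum_xf_x$ by $\pm dt(F)$. If $dt\ne0$, then $f$ is not noiseless, by (a) and Lemma 9.

If $dt=0$, then $t$ is an exact cochain plus a combination of the crossing cochains of the two dual paths. So for some $a\in\mathbb R^2$, the observable $f-a\cdot j$ is a linear combination of terms of two kinds.

- Sums of $\eta_e$ over the edges at one vertex. These are almost surely constant. They are neutral, because $Ku=0$ and $vK=0$.
- Differences $\eta_{e+x}-\eta_e$. These have $c=0$, and also $m=0$ in the nodal case. Their fields have variance $O(\varepsilon^2\log\frac1\varepsilon)$, by (8).

Thus $a=a(f)$, and $f$ is noiseless.

For generic $\mu$, the nonnegative form $\sigma$ on edges therefore has kernel $\ker d$. On a torus, the rank of $d$ is the number of faces minus one.

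(c) By (b), all edges are noiseless exactly when $G/\mathbb Z^2$ has one face. If it has $V$ vertices, Euler's formula then gives $V+1$ edges. The degree condition forces $3V\le2(V+1)$, so $V=2$. The quotient consists of two vertices, three edges and one hexagonal face, and its lift is the honeycomb lattice. Conversely, this quotient has one face. ∎

## 6. Examples

### 6.1 Lozenge tilings of polygons

Consider uniform lozenge tilings of the polygons of [P, §1.2], at scale $\varepsilon=1/N$. They have $3k$ sides, with $k\ge2$ arbitrary, and all horizontal sides but one lie on a common line. The case $k=2$ gives the hexagons. Let $U$ be the liquid region.

In the coordinates of [P], the Kasteleyn matrix $\mathsf{Kast}$ has entries $1$ for $[b]-[w]\in\{(0,0),(0,-1),(1,-1)\}$. We use the following results of that paper.

- There is a diffeomorphism $\mathsf w$ from $U$ to the upper half plane. The field $\sqrt\pi\,h$ converges to the pullback by $\mathsf w$ of the Dirichlet free field [P, Theorem 1.3]. The piecewise constant interpolation used there differs negligibly from $h^\varepsilon$, by (8).
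- Let $S(\xi)$ be the action of [P, §4], evaluated at its critical point $\mathsf w(\xi)$. Differentiating its explicit formula gives
$$e^{\partial_2S}=1+\Omega,\qquad e^{\partial_2S-\partial_1S}=\Omega,\qquad\text{where }\ \Omega=\frac{\mathsf w-\xi_1}{1-\xi_2}\notin\mathbb R .$$
- By [P, Theorem 2.3 and Proposition 4.11], locally uniformly off the diagonal of $U^2$,
$$|\mathsf{Kast}^{-1}(b,w)|\le C\varepsilon\,e^{\operatorname{Re}(S(\varepsilon[w])-S(\varepsilon[b]))/\varepsilon}.$$

**Corollary 10.** *For these polygons, jointly with the height function and over all observables,*
$$N^\varepsilon_f\longrightarrow\pi^{-1/2}\,a_\xi(f)\cdot\nabla(\mathrm{GFF}\circ\mathsf w)+W_f\quad\text{in }U.$$
*The white noise $W$ is independent of the free field. The coefficients $a_\xi$ and $\sigma_\xi$ are those of the honeycomb lattice with weights $1,|1+\Omega(\xi)|,|\Omega(\xi)|$.*

*Proof.* Set
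$$K_\varepsilon(w,b)=e^{\operatorname{Re}(S(\varepsilon[w])-S(\varepsilon[b]))/\varepsilon}\,\mathsf{Kast}(w,b)$$
in $U$, rescaling the remaining rows and columns arbitrarily. The bound above is then (H2).

By Taylor expansion, the entries of $K_\varepsilon$ are $1,|1+\Omega|,|\Omega|$, up to $O(\varepsilon)$. These are the sides of a nondegenerate triangle, so $K_\xi$ is generic liquid. At $\theta=(\pi,\pi)-\nabla\operatorname{Im}S$, its symbol equals $1-(1+\Omega)+\Omega=0$. This $\theta$ is a gradient, so (H1) holds and Theorem 1 applies. ∎

Estimates of a similar kind are developed in [H] and [BN]. We have not checked (H2) in those settings, and we make no claim about them.

### 6.2 Dominoes

Uniform weights on $\mathbb Z^2$, with two vertices per cell, are generic, and (H1) holds with a constant family. In Temperleyan approximations of a smooth Jordan domain, $\varepsilon^{-1}K_\varepsilon^{-1}$ converges locally uniformly off the diagonal on each parity class [K2]. This gives (H2). The height converges to a multiple of the Dirichlet free field [K3], so Theorem 1 identifies all pattern fields in these domains.

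The quotient graph has two faces, so by Theorem 3 the edge noise has rank one. This agrees with the explicit computation in [B].

The same weights with period $(2\mathbb Z)^2$ are nodal. The numbers $c(\eta_e)$ are then the sides of a square lattice with four squares per unit area, so $|m(\eta_e)|=|c(\eta_e)|=\frac12$. By Theorem 2(b), the whole-plane field $N^\varepsilon_{\eta_e}/\sqrt{\log(1/\varepsilon)}$ tends to a white noise of intensity $1/(4\pi)$.
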